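\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ground}{\mathcal{V}}
\newcommand{\cost}{\mathrm{Cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\live}{\mathrm{live}}
\newcommand{\dead}{\mathrm{dead}}

\title{A Simple Dynamic Algorithm for Weighted Submodular Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Banihashem, Goudarzi, Hajiaghayi, Jabbarzade and Monemizadeh on weighted submodular cover under insertions and deletions. It states that polylogarithmically many queries per update suffice to maintain an expected $(1-O(\epsilon),O(\epsilon^{-1}))$-bicriteria approximation. Our algorithm rebuilds its levels at predetermined times and samples from each level exactly, using one random-order scan and one binary search per threshold. The analysis needs only submodularity and linearity of expectation. It also shows that the amortized query bound holds for every outcome of the random choices.
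\end{abstract}

\section{Introduction}

Submodular cover \citep{Wolsey} asks for a cheapest subset that has the same value as the whole input under a monotone submodular function. Set cover and dominating set are special cases. We study the version in which the available elements change over time.

\begin{definition}[Dynamic submodular cover]
Let $\ground$ be a set of $n$ elements with positive weights $w(e)$, and let $f:2^{\ground}\to\mathbb{R}^{\ge0}$ be monotone and submodular. A set $V\subseteq\ground$ starts empty, and each update inserts or deletes one element. After each update the algorithm reports a set $S\subseteq V$. Its cost $\cost(S):=\sum_{e\in S}w(e)$ is compared with
\[
\OPT:=\min\{\cost(O): O\subseteq V,\ f(O)=f(V)\}.
\]
\end{definition}

The adversary is \emph{oblivious}: the update sequence does not depend on the algorithm's random bits.

\subsection{Our Contribution}

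A random set $S\subseteq V$ is an \emph{expected $(\alpha,c)$-bicriteria approximation} if $\E[f(S)]\ge\alpha f(V)$ and, with certainty, $\cost(S)\le c\cdot\OPT$. We give a new, self-contained proof of the following result.

\begin{theorem}[\citealp{Cover}]\label{thm:source}
Let $\rho$ be the ratio of the largest weight in $\ground$ to the smallest. For every $\epsilon>0$, an expected $(1-O(\epsilon),O(\epsilon^{-1}))$-bicriteria approximation can be maintained with an expected amortized number of $\mathrm{poly}(\log n,\log\rho,\epsilon^{-1})$ queries per update.
\end{theorem}

Theorem~\ref{thm:main} gives explicit bounds and removes the expectation from the query complexity.

We start from a known way to protect a solution against deletions \citep{Kazemi}: \emph{while many candidates of similar gain remain, add a uniformly random one.} This loop is easy to analyze, but it appears to require recounting the candidates after every draw. The original proof of Theorem~\ref{thm:source} avoids recounting by drawing a batch whose size is estimated from simulations. It must then control the estimation error and prove that batches make progress in expectation.

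We observe that the loop itself can be executed exactly, with nearly linearly many queries. One scan in random order produces all the draws the loop would make if it continued until no candidate remained. The number of candidates only decreases along these draws, so binary search finds the point at which the loop should have stopped. Each level therefore leaves a deterministically bounded number of elements to the next, and the levels can be rebuilt on a fixed schedule. The table shows the effect on the proof.

\begin{center}
\small
\begin{tabular}{@{}p{0.19\textwidth}p{0.43\textwidth}p{0.30\textwidth}@{}}
\toprule
 & \citet{Cover} & This paper\\
\midrule
Sample size & repeated simulation, Hoeffding's inequality, and an analysis of failed estimates & exact, by binary search\\[2pt]
Number of levels & random; bounded by a potential function and a drift lemma & $\lceil\log_2(n+1)\rceil$ by definition\\[2pt]
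Distribution of stored samples & two inductions over the stream, conditioned on level histories & immediate, since rebuild times are not random\\[2pt]
Buckets & by density and by weight & by gain only\\[2pt]
Updates & separate triggers for insertions and deletions, with a charging argument & one rule: rebuild level $i$ every $2^i$ updates\\
\bottomrule
\end{tabular}
\end{center}

The individual ingredients have precedents, which we list next. Our contribution is to combine them through the exact simulation. No result of the cited papers is used in our proofs.

\section{Related Work}

\paragraph{Submodular cover}
\citet{Streaming} gave a bicriteria streaming algorithm for unit weights, based on a threshold for marginal gains. \citet{Cover} extended this approach to weights and deletions, and theirs is the only earlier proof of Theorem~\ref{thm:source} that we know. We keep their density threshold, their parallel runs, and the elementary inequalities that turn a density threshold into bounds on cost and coverage. \citet{GL} study another dynamic model, in which the function changes.

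\paragraph{Submodular maximization}
Dynamic maximization was introduced by \citet{Mon} and \citet{Lattanzi}. Our layout, with levels of geometrically decreasing size that each sweep through decreasing thresholds, is that of \citet{Lattanzi}. Their algorithm and the polylogarithmic algorithms of \citet{Card,Matroid} rely on statistical estimates to decide how much to sample. \citet{Dut23} instead recount after each draw, and their update time is polynomial in the solution size.

Keeping a prefix of a random sequence is the adaptive sequencing idea of \citet{BRS}, and \citet{FAST} choose the prefix by binary search. Our scan also occurs in \citet{Cover}, who repeat it to estimate a sample size and discard the sets it produces.

\paragraph{Deletion robust algorithms}
Our procedure \textsc{Extend} is the centralized coreset construction of \citet{Kazemi} with a density test added. The draw-by-draw argument in Lemma~\ref{lem:loss} follows theirs.

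The closest precedent for our update rule is the framework of \citet{Dut26}. They recompute nested robust solutions on a schedule chosen in advance, pass the unprocessed elements from level to level, and remove deleted elements only from the output. Their goal is to change the solution little per update, and they do not aim for polylogarithmic query complexity. Rebuilding by a binary counter goes back to \citet{BS}, and \citet{Haj} uses fixed geometric periods for unconstrained maximization.

\section{Preliminaries}

\textbf{Submodular functions:}
Write $f(e):=f(\{e\})$ and $\Delta(e|A):=f(A\cup\{e\})-f(A)$. Monotonicity and submodularity say that $\Delta(e|A)\ge\Delta(e|B)\ge0$ whenever $A\subseteq B$. We assume $f(\emptyset)=0$. This loses nothing: subtracting $f(\emptyset)$ leaves $\OPT$ unchanged, and for $\alpha\le1$ the guarantee $\E[f(S)]\ge\alpha f(V)$ survives adding it back.

\medskip\noindent
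\textbf{Density:}
The marginal density of $e$ given $A$ is $d(e|A):=\Delta(e|A)/w(e)$. It cannot increase as $A$ grows, and it is zero if $e\in A$.

\medskip\noindent
\textbf{Update time:}
As in \citet{Cover}, we count queries to an oracle that returns $f(A)$ for any $A\subseteq\ground$. In particular, a queried set may contain deleted elements.

\section{Dynamic Algorithm}\label{sec:alg}

\subsection{Setting}

As in \citet{Cover}, the weights are scaled to lie in $[1,\rho]$, and $n$ and $\rho$ are known. Let $0<\epsilon<1/2$, and set
\[
L:=\lceil\log_2(2n\rho/\epsilon)\rceil,\qquad
h:=\lceil\log_2(n+1)\rceil,\qquad
\delta:=\epsilon/L,\qquad
K_i:=3(2^i-1)/\delta .
\]

\subsection{Overview of the Algorithm}

Given a threshold $\tau$, we collect elements of marginal density at least $\tau$ until none is left. The work is divided among levels $h-1,\dots,0$. Level $i$ must last through $2^i-1$ further updates, so it draws only when it has more than $K_i$ candidates of similar gain. It leaves the remaining candidates to the lower levels. Level $0$ has $K_0=0$ and finishes the job after every update.

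\subsection{Parallel Runs}

There is one run for each threshold $\tau\in\{2^j:j\in\mathbb{Z}\}$. Define
\[
W(x):=\{\tau:\ \tau\le x<2^L\tau\}.
\]
This set contains exactly $L$ thresholds if $x>0$, and none if $x=0$. Updates of an element $e$ are sent to the runs in $W(f(e))$. Run $\tau$ maintains a set $G^\tau$, which may contain deleted elements. A run is created when it receives its first update, and until then $G^\tau=\emptyset$.

\begin{algorithm}[H]
\caption{Parallel Runs}\label{alg:global}
\begin{algorithmic}[1]
\Function{GlobalUpdate}{$e$}
  \State insert $e$ into $V$ or delete it from $V$, as requested
  \State call \textsc{Update}$(e)$ in every run $\tau\in W(f(e))$
  \State \textbf{if} $f(V)=0$ \textbf{then return} $\emptyset$
  \State $\hat\tau\gets$ the largest $\tau\in W(f(V))$ with $f(G^\tau)\ge(1-\epsilon)f(V)$
  \State \Return $G^{\hat\tau}\cap V$
\EndFunction
\end{algorithmic}
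\end{algorithm}

The proof of Theorem~\ref{thm:approx} shows that $\hat\tau$ always exists. The rest of this section describes a single run $\tau$.

\subsection{Data Structure Construction}

A level is built by \textsc{Extend}. It enlarges a copy of a set $G$ with elements of a \emph{pool} $P$, and also returns a set $R$ of postponed elements. We call an iteration of its outer loop a \emph{phase}, and the members of $C(G)$ \emph{candidates}.

\begin{algorithm}[H]
\caption{Data Structure Construction}\label{alg:extend}
\begin{algorithmic}[1]
\Function{Extend}{$G,P,K$}
  \State $R\gets\emptyset$
  \For{$\theta=2^{L-1}\tau,\ 2^{L-2}\tau,\ \dots,\ \tau$}
    \State let $C(A)$ denote $\{e\in P\setminus R:\ \Delta(e|A)\ge\theta\text{ and }d(e|A)\ge\tau\}$
    \While{$|C(G)|>K$}
      \State draw $e$ uniformly from $C(G)$ and add it to $G$
    \EndWhile
    \State $R\gets R\cup C(G)$
  \EndFor
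  \State \Return $(G,R)$
\EndFunction
\end{algorithmic}
\end{algorithm}

\subsection{Insertion and Deletion}

The run keeps the number $t$ of updates it has received and its current elements $U=\{e\in V:\tau\le f(e)<2^L\tau\}$. For $0\le i\le h$ it stores a partial solution $G_i$ and a set $Z_i$ of elements that lower levels may ignore. All these sets start empty, and $G_h$ and $Z_h$ stay empty. The run's solution is $G^\tau:=G_0$.

\begin{algorithm}[H]
\caption{Insertion and Deletion}\label{alg:update}
\begin{algorithmic}[1]
\Function{Update}{$e$}
  \State insert $e$ into $U$ or delete it from $U$, as requested
  \State $t\gets t+1$
  \For{$i=h-1,\dots,0$}
    \If{$2^i$ divides $t$} \Comment{rebuild level $i$}
      \State $(G_i,R)\gets\textsc{Extend}(G_{i+1},\,U\setminus Z_{i+1},\,K_i)$
      \State $Z_i\gets U\setminus R$
    \EndIf
  \EndFor
\EndFunction
\end{algorithmic}
\end{algorithm}

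\subsection{Choice of Sample Size}

To save queries, we execute the while loop of \textsc{Extend} as follows, with fresh randomness in each phase.

\begin{algorithm}[H]
\caption{Implementation of the while loop}\label{alg:scan}
\begin{algorithmic}[1]
\State $A_0\gets G$,\quad $s\gets0$
\For{$e\in P\setminus R$, in uniformly random order}
  \State \textbf{if} $e\in C(A_s)$ \textbf{then} $A_{s+1}\gets A_s\cup\{e\}$,\quad $s\gets s+1$
\EndFor
\State find by binary search the least $j\in\{0,\dots,s\}$ with $|C(A_j)|\le K$
\State $G\gets A_j$
\end{algorithmic}
\end{algorithm}

Lemma~\ref{lem:scan} shows that the retained draws have exactly the distribution of the loop's draws. Nothing else from the scan is used again. We may therefore analyze the stored sets using the loop as written in Algorithm~\ref{alg:extend}.

\section{Theoretical Analysis}

\begin{theorem}\label{thm:main}
For $0<\epsilon<1/2$, the algorithm of Section~\ref{sec:alg} maintains an expected $(1-2\epsilon,\,2/\epsilon)$-bicriteria approximation. For every outcome of its random choices, its amortized number of queries per update is
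\[
O\bigl(\epsilon^{-1}\log^2(n+1)\,\log^4(n\rho/\epsilon)\bigr).
\]
\end{theorem}

This implies Theorem~\ref{thm:source}, since for $\epsilon\ge1/2$ the empty set is a $(1-2\epsilon,2/\epsilon)$-bicriteria approximation. Its two assertions are Theorems~\ref{thm:approx} and~\ref{thm:query}. The four lemmas they use are proved in the appendices.

\begin{theorem}\label{thm:approx}
After each update, the output $S$ satisfies $\cost(S)\le(2/\epsilon)\OPT$ with certainty, and $\E[f(S)]\ge(1-2\epsilon)f(V)$.
\end{theorem}

\begin{proof}
The case $f(V)=0$ is trivial. Otherwise $1\le\OPT\le n\rho$. Let $\tau^*$ be the threshold with
\[
\tau^*\le\epsilon f(V)/\OPT<2\tau^* .
\]
Then $\tau^*\le f(V)<(2n\rho/\epsilon)\tau^*\le2^L\tau^*$, so $\tau^*\in W(f(V))$.

Every $e\in V$ has $d(e|G^{\tau^*})<\tau^*$. If $e$ is sent to run $\tau^*$, this is Lemma~\ref{lem:levels}(b). If it is not, then $f(e)<\tau^*$, because $f(e)\le f(V)<2^L\tau^*$, and the claim follows from $w(e)\ge1$. For an optimal solution $O$ we obtain
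\[
f(V)=f(O)\le f(G^{\tau^*})+\sum_{e\in O}\Delta(e|G^{\tau^*})
\le f(G^{\tau^*})+\tau^*\OPT\le f(G^{\tau^*})+\epsilon f(V).
\]
Thus $\hat\tau$ exists and $\hat\tau\ge\tau^*$. By Lemma~\ref{lem:loss}(a),
\[
\cost(S)\le f(V)/\hat\tau\le f(V)/\tau^*<(2/\epsilon)\OPT .
\]

The threshold $\hat\tau$ is random, so we bound its loss from deletions by the sum of the nonnegative losses of all runs that could be chosen:
\[
f(S)\ge(1-\epsilon)f(V)-\sum_{\tau\in W(f(V))}\bigl(f(G^\tau)-f(G^\tau\cap V)\bigr).
\]
The index set is not random and has $L$ members. By Lemma~\ref{lem:loss}(b), the sum has expectation at most $L\delta f(V)=\epsilon f(V)$.
\end{proof}

\begin{theorem}\label{thm:query}
For every $m\ge1$ and every outcome of the random choices, the first $m$ updates use $O(mL^4h^2/\epsilon)$ queries.
\end{theorem}

\begin{proof}
Consider one run. We claim that the pool in any rebuild of level $i$ has size
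\[
|U\setminus Z_{i+1}|\le LK_{i+1}+2^{i+1}=O(2^iL/\delta).
\]
For $i+1=h$ this holds because $n<2^h$. Otherwise, $|U\setminus Z_{i+1}|\le LK_{i+1}$ holds initially and, by Lemma~\ref{lem:extend}(b), after each rebuild of level $i+1$. The run has received fewer than $2^{i+1}$ updates since the last such moment, and each adds at most one element. This proves the claim.

By Lemma~\ref{lem:scan}, rebuilding level $i$ takes $O(2^iL^2h/\delta)$ queries. A run that receives $t$ updates does this $\lfloor t/2^i\rfloor$ times, so its $h$ levels use $O(tL^2h^2/\delta)$ queries in total. Each update goes to at most $L$ runs, so the values of $t$ sum to at most $mL$. With $\delta=\epsilon/L$ this gives the stated bound. Algorithm~\ref{alg:global} makes only $O(L)$ further queries per update.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:source} follows from a deletion robust sampling loop, an exact and cheap implementation of that loop, and a fixed rebuilding schedule. Randomness is needed only to bound the value lost to deletions. We have not tried to optimize the logarithmic factors.

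\appendix

\section{Invariants}

Throughout the appendices we fix a run $\tau$. The two lemmas of this section hold for every outcome of the draws.

\begin{lemma}\label{lem:extend}
Every call $\textsc{Extend}(G,P,K)$ made by the run has the following properties.
\begin{itemize}
\item[(a)] Throughout phase $\theta$, every candidate $e$ satisfies $\theta\le\Delta(e|G)<2\theta$.
\item[(b)] At the end, $|R|\le LK$, and $d(e|G)<\tau$ for all $e\in P\setminus R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The lower bound is part of the definition of a candidate. In the first phase, $\Delta(e|G)\le f(e)<2^L\tau=2\theta$, since $P\subseteq U$. In a later phase, a candidate with gain at least $2\theta$ would, by submodularity, have been a candidate at the end of the previous phase. It would then lie in $R$, a contradiction.

(b) Each of the $L$ phases adds at most $K$ elements to $R$. In the last phase $\theta=\tau$, and $d(e|G)\ge\tau$ implies $\Delta(e|G)\ge\theta$ because $w(e)\ge1$. So every element of $P$ whose final density is at least $\tau$ ends up in $R$.
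\end{proof}

\begin{lemma}\label{lem:levels}
The following hold after each update.
\begin{itemize}
\item[(a)] For $i<h$, the set $G_i$ was obtained from the current $G_{i+1}$ by the draws of the latest rebuild of level $i$. If there has been no such rebuild, both sets are empty.
\item[(b)] Every $e\in U$ satisfies $d(e|G_0)<\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Every rebuild of level $i+1$ is immediately followed by a rebuild of level $i$.

(b) We show that $d(e|G_i)<\tau$ for all $e\in Z_i$. This holds initially, when $Z_i=\emptyset$. After a rebuild of level $i$, each $e\in Z_i$ lies in $P\setminus R$ or in $Z_{i+1}$. In the first case Lemma~\ref{lem:extend}(b) applies. In the second, $d(e|G_i)\le d(e|G_{i+1})<\tau$ by induction on the rebuilds. Finally, level $0$ is rebuilt whenever $U$ changes, and $K_0=0$ forces $R=\emptyset$. Hence $Z_0=U$.
\end{proof}

\section{Approximation Guarantee}

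\begin{lemma}\label{lem:loss}
Fix an update, and consider $V$ and $G:=G^\tau$ after it.
\begin{itemize}
\item[(a)] With certainty, $\cost(G\cap V)\le f(V)/\tau$.
\item[(b)] $\E[f(G)-f(G\cap V)]\le\delta f(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:levels}(a), $G$ consists of the draws $e_1,e_2,\dots$ of the latest rebuilds of levels $h-1,\dots,0$, in this order. The gain of $e_j$ when it was drawn is $g(e_j):=\Delta(e_j|\{e_1,\dots,e_{j-1}\})$. Put
\[
\live:=\sum_{e\in G\cap V}g(e),\qquad \dead:=\sum_{e\in G\setminus V}g(e),
\]
so that $f(G)=\live+\dead$. The density test and submodularity give
\[
\tau w(e_j)\le g(e_j)\le\Delta(e_j|\{e_1,\dots,e_{j-1}\}\cap V).
\]
Summing over $e_j\in V$ yields
\[
\tau\,\cost(G\cap V)\le\live\le f(G\cap V)\le f(V).
\]
This proves (a). It also shows that $f(G)-f(G\cap V)\le\dead$, so for (b) it suffices to prove
\begin{equation}\label{eq:dead}
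\E[\dead]\le\delta\,\E[\live].
\end{equation}

The set $V$ and the times of all rebuilds depend only on the update sequence, so they are not random. Consider the latest rebuild of level $i$. Its pool consisted of elements present at that time, and the run has since received at most $r:=2^i-1$ updates. Hence at most $r$ elements of the pool lie outside $V$.

Condition on everything that precedes one draw of this rebuild. This fixes the phase $\theta$ and the candidate set $C$, with $|C|>K_i=3r/\delta$, and the draw is uniform in $C$. By Lemma~\ref{lem:extend}(a), its expected contribution is
\[
\text{at most }\ \frac{2\theta r}{|C|}\ \text{ to }\dead,
\qquad\text{and at least }\ \frac{\theta(|C|-r)}{|C|}\ \text{ to }\live .
\]
Since $\delta(|C|-r)\ge3r-\delta r\ge2r$, the first quantity is at most $\delta$ times the second.

A rebuild makes at most $n$ draws. Whether its $j$th draw takes place is determined by what precedes it, and a draw that does not take place contributes zero to both sums. Taking expectations and summing over $j\le n$ and over the levels gives~\eqref{eq:dead}.
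\end{proof}

\section{Query Complexity}

\begin{lemma}\label{lem:scan}
From any state at the start of a phase, the sequence of elements that Algorithm~\ref{alg:scan} adds to $G$ has the same distribution as the sequence drawn by the while loop. With this implementation, $\textsc{Extend}(G,P,K)$ always makes $O(Lh|P|)$ queries.
\end{lemma}

\begin{proof}
By submodularity, $C(A_0)\supseteq C(A_1)\supseteq\cdots$. A scanned element is never a candidate afterwards: either it already failed the test, or it was added and now has gain zero.

Condition on the scan up to the moment when some $A_k$ is formed. All of $C(A_k)$ is still unscanned, and the unscanned elements are in uniformly random order. If $C(A_k)\ne\emptyset$, the next element added is the first member of $C(A_k)$ in that order, which is uniform in $C(A_k)$. So the scan draws uniform candidates one after another, and it ends with $C(A_s)=\emptyset$. The while loop is the same process, stopped at the first $j$ with $|C(A_j)|\le K$. This index exists because $C(A_s)=\emptyset$, and binary search finds it because $|C(A_j)|$ is nonincreasing in $j$.

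Testing whether $e\in C(A)$ takes two queries. Thus the scan takes at most $2|P|$ queries, and so does computing one set $C(A)$. The binary search computes at most $h$ such sets, since $s+1\le n+1\le2^h$, and updating $R$ requires one more. There are $L$ phases, so the total is at most $2L(h+2)|P|$.
\end{proof}

\end{document}
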